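\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\kdim}{\operatorname{\mathcal{K}\text{-dim}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\entropy}{\mathscr{H}_{\ve}}

\begin{document}
\title{Kolmogorov Dimension of Gevrey Manifolds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

A subset of $\bbC^n$ is \emph{pluripolar} if it lies in the set
$\{u=-\infty\}$ for some plurisubharmonic function
$u\not\equiv-\infty$. Whether a real submanifold has this property
depends both on its tangent spaces and on its regularity. By theorems
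of S.~Pinchuk \cite{Pinchuk} and A.~Sadullaev \cite{Sadullaev}, a
smooth manifold is not pluripolar if one of its tangent spaces spans
$\bbC^n$ over $\bbC$. For real-analytic manifolds E.~Bedford
\cite{Bedford} proved the converse. The converse fails in the class
$C^\infty$, already for curves in $\bbC^2$, as K.~Diederich and
J.~E.~Fornaess \cite{DF} showed.

The Gevrey classes $G^s$ lie between these two cases. D.~Coman,
N.~Levenberg and E.~A.~Poletsky \cite{CLP} proved that the graph in
$\bbC^n$ of a $G^s$ map on the circle is pluripolar when $s<n$.
O.~Eroshkin \cite{Eroshkin} then treated totally real manifolds of any
dimension, for which he obtained the next two theorems.

\begin{theorem}
  \label{thm:polar}
  An $m$-dimensional submanifold $M\subset\bbC^n$ of class $G^s$ is
  pluripolar whenever $ms<n$.
\end{theorem}

\begin{theorem}
  \label{thm:poly}
  Let $M$ be as above, with $ms<n$. Let $X\subset M$ be compact and
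  $0<h<n/(ms)$. For all large $N$ there is a non-constant
  $P\in\bbZ[z_1,\dots,z_n]$ of degree at most $N$, with coefficients
  of modulus at most $\exp(N^h)$, such that $|P|<\exp(-N^h)$ on $X$.
\end{theorem}

He derived both from his main result, the bound $\kdim X\leq ms$ for
the \emph{Kolmogorov dimension}. This dimension measures the growth of
the $\ve$-entropy $\entropy(A_X^D)$, where $A_X^D$ consists of the
restrictions to $X$ of holomorphic functions bounded by $1$ in a
domain $D$. (For the behavior of this entropy on non-pluripolar sets
see \cite{Nivoche,Finski}.) The purpose of this note is to give a
short proof of Eroshkin's bound, in the following form.

\begin{theorem}
  \label{thm:main}
  Let $X$ be a compact subset of an $m$-dimensional submanifold
  $M\subset\bbC^n$ of class $G^s$. For every bounded domain
  $D\supset X$,
  \begin{equation}
    \label{eq:main}
    \entropy(A_X^D)=O\left(\left(\log\frac1\ve\right)^{ms+1}\right)
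    \qquad\text{as }\ve\to0\;.
  \end{equation}
  In particular, $\kdim X\leq ms$.
\end{theorem}

\begin{remark}
  This is slightly more than \cite[Theorem 1.3]{Eroshkin}. The
  manifold need not be totally real, and the exponent $ms+1$ is
  attained, whereas \cite{Eroshkin} gives each larger exponent.
\end{remark}

The proof in \cite{Eroshkin} writes $M$ as a graph in adapted
holomorphic coordinates and estimates by induction the derivatives of
all powers of the graphing functions. It then approximates twice,
first the holomorphic function and then each of its monomials. It also
relies on the behavior of $\kdim$ under unions, holomorphic maps and
changes of $D$. All these steps can be dropped. The derivatives of
$F\circ\phi$ of order at most $N$ at a point do not change when a
chart $\phi$ is replaced by its Taylor polynomial of degree $N$. That
polynomial is holomorphic, so Cauchy's inequalities bound all these
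derivatives at once. One application of Taylor's formula then gives
\eqref{eq:main}.

The ingredients have a history. Estimating entropy by rounding Taylor
coefficients on a grid is the method of A.~N.~Kolmogorov and
V.~M.~Tikhomirov \cite{KT}. Subdivision at a scale close to $N^{1-s}$
occurs in \cite{Eroshkin}, and also in \cite[Section 4.1]{CPW}.
Replacing a smooth map by its Taylor polynomial is a basic device of
Y.~Yomdin \cite{Yomdin}, and bounded holomorphic substitutes for a
Gevrey curve, defined on thin annuli, are used in \cite{CLP}.
Lemma~\ref{lem:cauchy} below is a uniform special case of the
classical theorem on composition of Gevrey functions \cite{Gevrey}.
None of these results is assumed here.

Section \ref{sec:gevrey} fixes the notation for Gevrey maps. Section
\ref{sec:kdim} defines the Kolmogorov dimension and contains two
standard lemmas, which serve only to deduce Theorems \ref{thm:polar}
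and \ref{thm:poly}. The whole proof of Theorem \ref{thm:main} is in
Section \ref{sec:main} and uses nothing from the earlier sections but
the definitions.

\section{Gevrey Maps}
\label{sec:gevrey}

We use the usual multi-index notation. For vectors,
$\|z\|=\max_j|z_j|$, and $\Delta(a,r)$ is the polydisk
$\{\|z-a\|<r\}$. For functions, $\|f\|_E=\sup_E|f|$.

Let $s\geq1$ and $I=[0,1]^m$. A map $\phi$ into $\bbC^n$, smooth near
$I$, is of \emph{class $G^s$ on $I$} if for some $C\geq1$
\begin{equation}
  \label{eq:gevrey}
  \|\partial^\alpha\phi(x)\|\leq C^{|\alpha|+1}(\alpha!)^s
  \qquad\text{for all $x\in I$ and all $\alpha$.}
\end{equation}
A submanifold $M$ is of class $G^s$ if it has local parametrizations
that satisfy such estimates on compact sets. Suppose $X\subset M$ is
compact and $D\supset X$ is open. Restricting the parametrizations to
small cubes and rescaling, we obtain finitely many maps
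$\phi_1,\dots,\phi_J$ of class $G^s$ on $I$ with
\begin{equation}
  \label{eq:cover}
  X\subset\phi_1(I)\cup\dots\cup\phi_J(I)\subset D\;.
\end{equation}
The proof of Theorem \ref{thm:main} uses no other property of $M$.

\section{Entropy and Kolmogorov Dimension}
\label{sec:kdim}

The \emph{$\ve$-entropy} $\entropy(E)$ of a metric space $E$ is the
natural logarithm of the least number of sets of diameter at most
$2\ve$ needed to cover $E$.

Let $X$ be a nonempty compact subset of a bounded domain
$D\subset\bbC^n$. Write $B(D)$ for the set of holomorphic functions
$F$ on $D$ with $|F|\leq1$, and give $A_X^D=\{F|_X:F\in B(D)\}$ the
metric $\|f-g\|_X$. Following \cite{Eroshkin}, put
\[
\Psi(X,D)=\limsup_{\ve\to0}
\frac{\log\entropy(A_X^D)}{\log\log(1/\ve)}-1\;.
\]
This number is the \emph{Kolmogorov dimension} $\kdim X$. It is
independent of $D$ \cite[Theorem 4.4]{Eroshkin}, but we shall not need
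this, since \eqref{eq:main} gives $\Psi(X,D)\leq ms$ for each $D$.

The first lemma is the box principle argument of
\cite[Theorem 4.8]{Eroshkin}, arranged so as to include $0<h\leq1$.

\begin{lemma}
  \label{lem:box}
  Let $X\subset D=\Delta(0,R)$, where $R\geq1$. Suppose that
  $\Psi(X,D)\leq\sigma$ with $0<\sigma<n$, and let $0<h<n/\sigma$. For
  all large $N$ there is a non-constant $P\in\bbZ[z_1,\dots,z_n]$ of
  degree at most $N$, with coefficients of modulus at most
  $\exp(N^h)$, such that $\|P\|_X<\exp(-N^h)$.
\end{lemma}

\begin{proof}
  Choose $\theta$ with $\sigma/n<\theta<\min(1,1/h)$, and put $L=N^h$
  and $d=\lfloor L^\theta\rfloor$. Consider the polynomials $p$ of
  degree less than $d$ in each variable whose coefficients are
  integers in $[0,e^L]$. There are at least $\exp(Ld^n)$ of them. For
  large $N$ they satisfy
  \[
  \deg p\leq nd\leq N\;,\qquad \|p\|_D\leq d^nR^{nd}e^L\leq e^{2L}\;,
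  \]
  so $e^{-2L}p\in B(D)$. For $\ve=e^{-4L}$ and large $N$ we have
  $\entropy(A_X^D)\leq L^{\sigma+1+o(1)}<Ld^n$. Hence there are two
  distinct such polynomials whose difference $P$ satisfies
  $\|P\|_X\leq2\ve e^{2L}<e^{-L}$. Since a nonzero integer has modulus
  at least $1$, the polynomial $P$ is not constant.
\end{proof}

The second lemma is the usual construction of a plurisubharmonic
function from small polynomials.

\begin{lemma}
  \label{lem:polar}
  Let $X_1\subset X_2\subset\cdots$ be compact sets in $\bbC^n$ and
  let $h>1$. Suppose that for each $k$ and all large $N$ some nonzero
  $P\in\bbZ[z_1,\dots,z_n]$ of degree at most $N$ satisfies
  $\|P\|_{X_k}\leq\exp(-N^h)$. Then $\bigcup X_k$ is pluripolar.
\end{lemma}

\begin{proof}
  For each $k$ take such a polynomial $P$, with $N^{h-1}\geq2^k$. Let
  $z_k$ be a point where $|P|$ attains its maximum on
  $\overline{\Delta(0,1)}$. Cauchy's inequalities give
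  $|P(z_k)|\geq1$, so the function $u_k=N^{-1}\log|P/P(z_k)|$ is at
  most $-2^k$ on $X_k$. The maximum principle, applied to the
  polynomials $\lambda\mapsto\lambda^NP(w/\lambda)$ with $\|w\|=1$,
  gives $u_k(z)\leq\log^+\|z\|$. Since $u_k(z_k)=0$ and
  $\Delta(0,1)\subset\Delta(z_k,2)\subset\Delta(0,3)$, the sub-mean
  value inequality yields
  \[
  \int_{\Delta(0,1)}(\log3-u_k)\leq\int_{\Delta(z_k,2)}(\log3-u_k)
  \leq(4\pi)^n\log3\;.
  \]
  Thus the series $u=\sum_{k\geq1}2^{-k}u_k$ is integrable on
  $\Delta(0,1)$. It is plurisubharmonic because the $u_k$ are locally
  uniformly bounded above, and $u=-\infty$ on every $X_k$.
\end{proof}

\section{Submanifolds of Gevrey Class}
\label{sec:main}

Theorem \ref{thm:poly} follows from Theorem \ref{thm:main} and Lemma
\ref{lem:box} with $\sigma=ms$. Theorem \ref{thm:polar} then follows
from Lemma \ref{lem:polar}, applied to a compact exhaustion of $M$
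with $1<h<n/(ms)$. So only Theorem \ref{thm:main} is left.

\begin{lemma}
  \label{lem:cauchy}
  Let $\phi:I\to D$ be of class $G^s$. For every sufficiently small
  $c>0$ the following holds. If $N\geq1$, $\delta=cN^{1-s}$ and
  $F\in B(D)$, then
  \begin{equation}
    \label{eq:cauchy}
    \frac{|\partial^\alpha(F\circ\phi)(a)|}{\alpha!}\leq\delta^{-|\alpha|}
    \qquad\text{for $a\in I$ and $|\alpha|\leq N$.}
  \end{equation}
\end{lemma}

\begin{proof}
  Consider the Taylor polynomial of $\phi$ at $a$ as a holomorphic
  map,
  \[
  T(\zeta)=\sum_{|\alpha|\leq N}
  \frac{\partial^\alpha\phi(a)}{\alpha!}\,\zeta^\alpha\;,
  \qquad\zeta\in\bbC^m\;.
  \]
  For $1\leq|\alpha|\leq N$ we have $\alpha!\leq N^{|\alpha|}$, so by
  \eqref{eq:gevrey} the coefficient of $\zeta^\alpha$ has norm at most
  $(C^2N^{s-1})^{|\alpha|}$. Hence for $\|\zeta\|\leq\delta$ and
  $c<C^{-2}$,
  \[
  \|T(\zeta)-\phi(a)\|\leq\sum_{\alpha\neq0}(cC^2)^{|\alpha|}
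  =(1-cC^2)^{-m}-1\;.
  \]
  For small $c$, independent of $a$ and $N$, this is less than the
  distance from $\phi(I)$ to $\bbC^n\setminus D$. Then $F\circ T$ is
  holomorphic and bounded by $1$ on $\Delta(0,\delta)$, and Cauchy's
  inequalities give
  $|\partial^\alpha(F\circ T)(0)|\leq\alpha!\,\delta^{-|\alpha|}$.
  Finally, $T$ at $0$ and $\phi$ at $a$ have the same derivatives up
  to order $N$. By the chain rule, so do $F\circ T$ and $F\circ\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Take $\phi_1,\dots,\phi_J$ as in \eqref{eq:cover}, and one constant
  $c$ for which Lemma \ref{lem:cauchy} holds for all of them. Given
  $N\geq1$, put $\delta=cN^{1-s}$. Choose a grid $\Gamma\subset I$ of
  $O(N^{m(s-1)})$ points such that every point of $I$ is within
  $\delta/4$ of $\Gamma$. To each $F\in B(D)$ attach the numbers
  \[
  \delta^{|\alpha|}\,\frac{\partial^\alpha(F\circ\phi_j)(a)}{\alpha!}\;,
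  \qquad 1\leq j\leq J,\quad a\in\Gamma,\quad|\alpha|<N\;.
  \]
  There are $q\leq J\,|\Gamma|\,N^m=O(N^{ms})$ of them, and by
  \eqref{eq:cauchy} they lie in the closed unit disk. Partition the
  square $[-1,1]^2\subset\bbC$ into $4^{N+1}$ squares of side
  $2^{-N}$. Put two functions in the same class if their corresponding
  numbers always lie in the same small square. This divides $B(D)$
  into at most $4^{(N+1)q}$ classes.

  Let $F_1,F_2$ be in one class and let $g=(F_1-F_2)\circ\phi_j$.
  Given $x\in I$, choose $a\in\Gamma$ with $\|x-a\|\leq\delta/4$.
  Apply Taylor's formula at $a$, bounding the main terms by the
  definition of the classes and the integral remainder by
  \eqref{eq:cauchy}:
  \begin{align*}
    |g(x)|&\leq
    \sum_{|\alpha|<N}\frac{|\partial^\alpha g(a)|}{\alpha!}
    \left(\frac\delta4\right)^{|\alpha|}
    +\sum_{|\alpha|=N}\frac{\|\partial^\alpha g\|_I}{\alpha!}
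    \left(\frac\delta4\right)^{N}\\
    &\leq\sum_{|\alpha|<N}2^{1-N}\,4^{-|\alpha|}
    +\sum_{|\alpha|=N}2\cdot4^{-N}
    \leq2^{1-N}\sum_\alpha2^{-|\alpha|}=2\cdot2^{m-N}\;.
  \end{align*}
  By \eqref{eq:cover}, each class therefore restricts to a subset of
  $A_X^D$ of diameter at most $2\cdot2^{m-N}$. Given $\ve$, take the
  least $N\geq1$ with $2^{m-N}\leq\ve$. Then $N=O(\log(1/\ve))$ and
  \[
  \entropy(A_X^D)\leq(N+1)\,q\log4=O(N^{ms+1})\;,
  \]
  which is \eqref{eq:main}.
\end{proof}

\end{document}
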